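# A short proof that optimal shuffle code can be computed in quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchwald, Mohr and Rutter showed that a shortest sequence of copies and five-register permutations realizing a parallel assignment on $n$ registers can be computed in $O(n^4)$ time. We give a short, self-contained proof. The lower bound follows from one exchange argument and the fact that a connected graph on $s$ vertices has at least $s-1$ edges. The algorithm rests on one recurrence and runs in $O(n^2)$ time.

## 1. Introduction

A *register transfer graph* is a directed graph $G=(V,E)$ on $n$ registers in which every in-degree is at most 1. Loops are allowed. Initially each register $u$ holds its own value, which we also call $u$. An *instruction* is one of the following:

- a *copy* $a\to b$, which writes the content of register $a$ into another register $b$;
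- a *permutation* of the contents of at most five registers. These are exactly the instructions `permi5` and `permi23` of [1, 2].

A *code* is a sequence of instructions. It *implements* $G$ if, at the end, register $v$ holds the value $u$ for every $(u,v)\in E$. Registers without an incoming edge may end up holding anything. We seek a shortest code that implements $G$.

A *selection* of $G$ is a spanning subgraph that keeps exactly one outgoing edge of every vertex that has one. Its components are directed paths, possibly single vertices, and directed cycles. Every selection omits exactly
$$m=\sum_{u\in V}\max\{\deg^+(u)-1,\,0\}$$
edges. Give a path or cycle with $s$ vertices the *weight*
$$w(s)=\bigl(\lfloor s/2\rfloor,\ \lfloor 3s/4\rfloor\bigr).$$
Pairs are added and compared coordinatewise. For a disjoint union $H$ of paths and cycles, let $w(H)$ be the total weight of its components. Let $\tau(H)$ be the least integer $t$ with $w(H)\le t\cdot(2,3)$.

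> **Theorem.** Let $G$ be a register transfer graph on $n$ registers.
>
> **(a)** A shortest code implementing $G$ has length $m+\min_H\tau(H)$, where $H$ ranges over the selections of $G$.
>
> **(b)** Such a code can be computed in $O(n^2)$ time, and in $O(n)$ time if every out-degree is at most 1.

### Previous results

Mohr et al. [2] introduced the instructions and a greedy heuristic. Buchwald, Mohr and Rutter [1] proved that the heuristic is optimal when every out-degree is at most 1, and they obtained (a) in different notation. Their main theorem [1, Theorem 3] is (b) with $O(n^4)$ in place of $O(n^2)$. Reichinger [3] later studied permutations of at most four, six or seven registers. I know of no earlier simplification of the proof in [1] and no earlier improvement of its running time.

### What is new

The proof in [1] uses nineteen lemmas. We replace its three main parts as follows.

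1. **Removing copies.** In [1, Lemmas 1–2], codes are rewritten by a case analysis into a normal form with five properties. We use a single exchange and never reorder instructions (Lemma 1).
2. **The lower bound for permutations.** In [1, Lemmas 4–7, Corollary 1, Theorem 1], the greedy cost is tracked as transpositions merge and split cycles. This takes residue tables, transition graphs, an induction and a separate step for paths. We count edges in one graph (Lemma 2). The coordinates of $w$ are the quantities $\Psi_1,\Psi_2$ of [1]. The new observation is that each can be written both as a floor and as a ceiling, which removes all the case analysis.
3. **Choosing the selection.** In [1, Lemmas 8–19], dynamic programs track path lengths modulo 4, and each possible place to cut a cycle is tried separately. We keep the idea of working modulo 4, but express the weight as a sum of costs of vertex labels (Section 3). This removes the correction terms and lets us open each cycle at one arbitrary edge. It also leads to the new $O(n^2)$ bound.

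The construction in Lemma 3 is the greedy algorithm of [1, 2]. Lemma 2 adapts the classical connectivity proof that an $s$-cycle needs $s-1$ transpositions (see, e.g., [4, Lemma 1]). Fixing a label to open a cycle and charging table merges to pairs of vertices are standard devices in dynamic programming. The proofs below do not rely on any cited result.

## 2. The length of a shortest code

We need three properties of the weight:

- **(W1)** If $\sum_i s_i\le s$, then $\sum_i w(s_i)\le w(s)$.
- **(W2)** If $s-1\le\sum_j(k_j-1)$, then $w(s)\le\sum_j w(k_j)$.
- **(W3)** $w(s+4)=w(s)+(2,3)$.

Property (W1) holds because the floor function is monotone and superadditive. Property (W2) holds because the ceiling function is monotone and subadditive, and the identity $\lfloor x/d\rfloor=\lceil (x-d+1)/d\rceil$ for integers gives
$$w(s)=\bigl(\lceil (s-1)/2\rceil,\ \lceil 3(s-1)/4\rceil\bigr).$$
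Property (W3) is immediate.

**Lemma 1.** *If a code of length $\ell$ implements $G$, then some selection of $G$ is implemented by at most $\ell-m$ permutations.*

*Proof.* Among the codes of length $\ell$ that implement $G$, take one with the fewest copies. It has at least $m$ copies, because each value $u$ starts in one register and ends in at least $\deg^+(u)$ registers.

Imagine that each register $u$ initially contains a card, called card $u$, with the value $u$ written on it. A permutation moves cards. A copy moves no card: it reads one card and overwrites another. Let $\pi(u)$ be the final register of card $u$. It suffices to show that $(u,\pi(u))\in E$ whenever $u$ has an outgoing edge. These edges then form a selection, and the permutations of the code implement it on their own.

Suppose that $u$ has an outgoing edge but $(u,\pi(u))\notin E$. Then the value $u$ must reach another card, so some copy reads the value $u$ from card $u$. Let $a\to b$ be the last such copy. After it, card $u$ is not read until it has been overwritten. If it is never overwritten, it ends in $\pi(u)$ bearing $u$. In that case $\pi(u)$ has no incoming edge, since the code is correct and $(u,\pi(u))\notin E$.

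Either way, the content of $a$ just after this copy does not affect correctness. So we may replace the copy by a swap of $a$ and $b$. This contradicts the choice of the code. ∎

**Lemma 2.** *If $t$ permutations implement a disjoint union $H$ of paths and cycles, then $t\ge\tau(H)$.*

*Proof.* Decompose each of the $t$ permutations into disjoint cyclic shifts. Build a multigraph $\Gamma$ on the registers by adding, for each shift of $k$ registers, a path of $k-1$ edges through them. No value ever leaves its component of $\Gamma$, so each component of $H$ lies inside a component of $\Gamma$.

Consider a component of $\Gamma$ with $s$ vertices. Let $s_1,s_2,\dots$ be the sizes of the components of $H$ inside it, and let $k_1,k_2,\dots$ be the lengths of the shifts inside it. Connectivity gives $s-1\le\sum_j(k_j-1)$. By (W1) and (W2),
$$\sum_i w(s_i)\ \le\ w(s)\ \le\ \sum_j w(k_j).$$
Summing over the components of $\Gamma$ shows that $w(H)$ is at most the total weight of all shifts. The shifts of one instruction have total length at most 5, so by (W1) their total weight is at most $w(5)=(2,3)$. Hence $w(H)\le t\cdot(2,3)$. ∎

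**Lemma 3.** *A disjoint union $H$ of paths and cycles is implemented by at most $\tau(H)$ permutations, which can be found in linear time.*

*Proof.* Close each path into a cycle. This only adds requirements and does not change the weight. Loops need no instruction. Start with the budget $t=\tau(H)$ and apply the following steps as long as possible.

- Given a cycle $v_1\to\dots\to v_s\to v_1$ with $s\ge5$, shift contents along $v_1\to\dots\to v_5\to v_1$. This settles $v_2,\dots,v_5$ and leaves a cycle of length $s-4$.
- Settle a 4-cycle.
- Settle a 2-cycle and a 3-cycle together.

Each step uses one instruction. It lowers the remaining weight by exactly $(2,3)$, by (W3) and because $w(2)=(1,1)$ and $w(3)=(1,2)$. Decrease $t$ by one at each step, so that the remaining weight stays at most $t\cdot(2,3)$.

When no step applies, the $q$ remaining nontrivial cycles are all 2-cycles or all 3-cycles. If they are 2-cycles, then $q\le2t$, and we settle two per instruction. If they are 3-cycles, then $2q\le3t$, so $q\le t+\lfloor t/2\rfloor$. Each of the $t$ instructions has room for one shift of length 3 and one disjoint swap. The shifts settle up to $t$ cycles. The swaps settle up to $\lfloor t/2\rfloor$ more, since a 3-cycle is a product of two swaps. ∎

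**Proof of (a).** Lemmas 1 and 2 give the lower bound. For the upper bound, take any selection $H$ and implement it by Lemma 3. Then, for each of the $m$ omitted edges $(u,v)$, append the copy $v'\to v$, where $(u,v')$ is the selected edge leaving $u$. Since in-degrees are at most 1, these copies have distinct targets, and none overwrites the head of a selected edge. So the code implements $G$. ∎

Given $H$, this construction takes linear time. If every out-degree is at most 1, then $G$ is its only selection, which proves the linear bound in (b). It remains to find a selection minimizing $\tau$ in $O(n^2)$ time.

## 3. Finding the best selection

For sets of pairs, write $A+B=\{a+b: a\in A,\ b\in B\}$. The set of weights of all selections of $G$ is the sum of the corresponding sets $W$ for the weakly connected components of $G$. Since in-degrees are at most 1, each component is either a tree directed away from its root, or a directed cycle (possibly a loop) with such trees attached.

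**Labels.** A *labelled selection* is a selection together with labels $h(v)\in\mathbb Z_4$ such that, for every edge $(u,v)$ of the graph,
$$h(v)=\begin{cases}h(u)+1&\text{if $(u,v)$ is selected},\\ 0&\text{otherwise.}\end{cases}$$
Its *cost* is $\sum_v c(h(v))$, where $c(i)=w(i+1)-w(i)$. By (W3), $c$ is well defined on $\mathbb Z_4$.

A selected path with $s$ vertices and first label 0 costs $w(s)$, by telescoping. A selected cycle can be labelled only if 4 divides its length $s$, and then it also costs $w(s)$. So cost equals weight whenever every path of the selection starts with label 0.

**Trees.** Let $F_v(i)$ be the set of costs of the labelled selections of the subtree rooted at $v$ that have $h(v)=i$. At a leaf, $F_v(i)=\{c(i)\}$. Any other vertex selects one child, which gets label $i+1$, while its other children get label 0. Hence
$$F_v(i)=\{c(i)\}+\bigcup_{u}\Bigl(F_u(i+1)+\sum_{u'\ne u}F_{u'}(0)\Bigr),\tag{1}$$
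where $u$ and $u'$ range over the children of $v$. In a tree component with root $r$, every selection has a labelling with $h(r)=0$, and all its paths then start with label 0. Thus $W=F_r(0)$.

**Components with a cycle $K$.** Pick any edge $(p,r)$ of $K$ and replace it by an edge $(p,r')$ to a new leaf $r'$. The result is a tree with root $r$. The labelled selections of the component with $h(r)=j$ correspond exactly to those of the tree with $h(r)=h(r')=j$, where $r'$ is given no cost. So their set of costs, $W_j$, is the value $F_r(j)$ obtained from (1) after setting
$$F_{r'}(j)=\{(0,0)\},\qquad F_{r'}(i)=\varnothing\quad(i\ne j).$$

Every vertex of the component has an incoming edge. So every path in a labelled selection starts with label 0, and these costs are weights. Every selection that does not contain $K$ consists of paths and therefore has a labelling. A selection that contains $K$ is $K$ together with arbitrary selections of the attached trees. Therefore
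$$W=W_0\cup W_1\cup W_2\cup W_3\cup\Bigl(\{w(|K|)\}+\sum_u F_u(0)\Bigr),\tag{2}$$
where $u$ ranges over the vertices outside $K$ that receive an edge from $K$.

**Running time.** To evaluate (1), start with $N=\{(0,0)\}$ and $R_i=\varnothing$. For each child $u$ in turn, set
$$R_i\leftarrow\bigl(R_i+F_u(0)\bigr)\cup\bigl(N+F_u(i+1)\bigr)\quad(i\in\mathbb Z_4),\qquad\text{then}\quad N\leftarrow N+F_u(0).$$
Here $R_i$ covers the case that one of the children seen so far is selected, and $N$ the case that none is. At the end, $F_v(i)=\{c(i)\}+R_i$. Each tree is processed at most four times, so the whole computation uses $O(n)$ unions and sums of two sets.

A selection of weight $(x,y)$ has $\tau=\max\{\lceil x/2\rceil,\lceil y/3\rceil\}$, which is nondecreasing in $y$. So in every set we keep only the least $y$ for each $x$. These minima for $A\cup B$ and $A+B$ are determined by those for $A$ and $B$. A set that accounts for $a$ vertices has $0\le x\le a$, so it is stored as an array of length $a+1$. A union then takes $O(n)$ time. A sum of the sets for two disjoint groups of $a$ and $b$ vertices takes $O((a+1)(b+1))=O(ab+n)$ time.

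Charge the term $ab$ to the $ab$ pairs consisting of one vertex from each group. A pair is charged only when its two groups are merged. This happens at its lowest common ancestor in each of at most four passes, at most once in (2), and at most once in the sum over components. So each pair is charged $O(1)$ times, and the total time is $O(n^2)$.

Finally, store with each array entry the one or two entries that produced it. Choose an entry of the final array that minimizes $\tau$, and trace it back to obtain a selection. The construction in the proof of (a) turns this selection into a shortest code. This proves (b). ∎
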